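\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem*{rem*}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\TL}{\mathcal{TL}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\allowdisplaybreaks

\begin{document}
\title{Constructing the $3^{\Z/4}$ subfactor by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}
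\maketitle

\begin{abstract}
We give a short proof that the $3^{\Z/4}$ subfactor exists, and we determine both principal graphs with their dual data.
The input is one unitary operator on the paths of a graph with four vertices.
It gives a braid relation between two Fibonacci objects, and its jellyfish relation is checked by hand on thirteen paths.
The subfactor comes from the equivariantization by a reflection of the graph.
\end{abstract}

\section{Introduction}

Operators on the path spaces of a graph come with a positive inner product.
To build a subfactor from such operators, one has to show that their closed diagrams are scalars, and then identify the principal graphs.
How hard this is depends a great deal on which generators are chosen.

The $3^{\Z/4}$ subfactor was discovered by Izumi.
His construction \cite{Izu} solves a system of polynomial equations and applies a reconstruction theorem for endomorphisms of Cuntz algebras.
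It also gives uniqueness, which we do not address.
Penneys-Peters \cite{PP} constructed the subfactor from two 4-boxes in a graph planar algebra, each specified by seventy numbers.
They develop the theory of second annular consequences, and use a computer to obtain two-strand jellyfish relations.
Morrison-Penneys \cite{MP}, also by computer, recovered it as the fixed points of an involution of the 2D2 planar algebra.

In this article we reprove the existence theorem of \cite{PP} from a much smaller generator.

\begin{thm*}
There is a subfactor of index $3+\sqrt5$ whose principal graph and dual principal graph are
$$
\Gamma=
\begin{tikzpicture}[scale=.8,baseline=-.1cm]
\draw (0,0)--(6,0) (3,0)--(4,1)--(6,1) (3,0)--(4,-1)--(6,-1);
\foreach \x/\y/\lab in {0/0/{1},1/0/{\ol m},2/0/{\sigma},3/0/{\ol z},
4/0/{g\sigma},5/0/{\,},6/0/{g},4/1/{g^3\sigma},5/1/{\,},6/1/{g^3}}
  \fill (\x,\y) circle (2.2pt) node[above] {$\scriptstyle\lab$};
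\foreach \x/\lab in {4/{g^2\sigma},5/{\,},6/{g^2}}
  \fill (\x,-1) circle (2.2pt) node[below] {$\scriptstyle\lab$};
\draw[red,dashed] (6,0) to[bend right=60] (6,1);
\end{tikzpicture}
\qquad
\Gamma'=
\begin{tikzpicture}[scale=.8,baseline=-.1cm]
\draw (0,0)--(5,0) (3,0)--(4,1) (4,0)--(5,1) (3,0)--(4,-1)--(6,-1);
\foreach \x/\y/\lab in {0/0/{1},1/0/{m},2/0/{\rho},3/0/{z},
4/0/{B},4/1/{A},5/0/{m_2^+},5/1/{m_2^-}}
  \fill (\x,\y) circle (2.2pt) node[above] {$\scriptstyle\lab$};
\foreach \x/\lab in {4/{\chi\rho},5/{m_0^-},6/{\chi}}
  \fill (\x,-1) circle (2.2pt) node[below] {$\scriptstyle\lab$};
\end{tikzpicture}
$$
The endpoints of $\Gamma$ form the group $\Z/4$.
The vertices $g$ and $g^3$ are dual to each other, and all other even vertices are self-dual.
Odd vertices in the same position on the two graphs are dual to each other.
\end{thm*}

The labels are defined in Section \ref{sec:graphs}.
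The idea is to start from $\Gamma'$ rather than from the spoke graph.
With $\tau=\frac{1+\sqrt5}{2}$, its even vertices have dimensions $1,1,2\tau,2\tau^2,\tau^3,\tau^3$.
These are the dimensions in the equivariantization, under $a\leftrightarrow b$, of a category $\cH$ with simple objects $1,a,b,ab,ba,aba$ and fusion rules
$$
aa\cong 1\oplus a,\qquad bb\cong 1\oplus b,\qquad aba\cong bab .
$$
We build $\cH$ on the paths of a square with two loops.
Apart from the usual Fibonacci vertices, the only generator is the unitary $U\colon aba\to bab$.
It consists of twelve fourth roots of unity and two $2\times2$ blocks.
The interchange of $a$ and $b$ is a reflection of the square, and the principal graphs are found by counting paths.

\begin{rem*}
Every calculation in the proof is printed below.
We quote only general theory: equivariantization, the basic properties of bimodules and planar algebras, and the correspondence between module categories and subfactors.
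\end{rem*}

The category $\cH$ and its connection with $3^{\Z/4}$ are not new.
It is the quotient $\cT\cT_3$ of the free product of two Fibonacci categories studied by Izumi-Morrison-Penneys \cite{IMP}, and, in the language of subfactors, by Liu \cite{Liu}.
The presentation by a unitary $U$ with jellyfish relations is due to \cite{IMP}.
Those articles deduce the existence of $\cH$ from that of $3^{\Z/4}$, and we go in the opposite direction.
The order two symmetry is the one appearing in \cite{Izu,MP}; see \cite{Gro} for the whole Morita equivalence class.
Recently, He-Liu \cite{HL1} have constructed and classified the tensor categories generated by finitely many Fibonacci objects, of which $\cH$ is the case of Coxeter type $A_2$ (see also \cite{HL2}).
We use none of their results, and we claim no priority for constructing $\cH$ directly.
Our contribution is the explicit four-vertex model, which gives $\cH$, its unitary structure, its involution and the required module category all at once, and the resulting short proof of the theorem.

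Our path category is a two-colored form of Jones' graph planar algebra \cite{Jon}, viewed as a module category as in \cite{GMPPS}.
Section \ref{sec:trains} is an algebraic form of the jellyfish algorithm of \cite{BMPS}.

\subsection{Outline}

Section \ref{sec:background} collects the general facts we use.
In Section \ref{sec:generators} we write down the generators and their relations, and in Section \ref{sec:trains} we show that they generate a unitary fusion category.
In Section \ref{sec:graphs} we obtain the subfactor and find its principal graphs.
Appendix \ref{sec:check} contains the evaluation on thirteen paths.

\section{Background}\label{sec:background}

\begin{nota}
We write tensor products of objects by juxtaposition, $\ol X$ for the dual of $X$, and $\langle X,Y\rangle=\dim\Hom(X,Y)$.
Morphisms are composed from right to left.
Module categories are semisimple with finitely many simple objects.
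\end{nota}

\subsection{Subfactors from module categories}

\begin{thm}\label{thm:realize}
Let $\cD$ be a unitary fusion category, $\cN$ an indecomposable unitary left $\cD$-module category, and $m\in\cN$ a simple object.
There is an irreducible finite index inclusion of $\mathrm{II}_1$ factors $N\subset M$ for which $\cD$ and $\cN$ are full subcategories of the $N$-$N$ and $N$-$M$ bimodules, with tensor product and action given by $\otimes_N$.
Moreover, $m={}_NL^2(M)_M$, and $n\ol m\in\cD$ for all $n\in\cN$.
\end{thm}

This is the standard dictionary.
By the unitary form of Ostrik's theorem \cite{Ost}, \cite[Appendix]{NY}, $\cN$ is the category of right modules over an irreducible Q-system in $\cD$, with $m$ the free module of rank one.
One realizes $\cD$ by bimodules over the hyperfinite $\mathrm{II}_1$ factor $N$ \cite{HY}, and the Q-system by an overfactor $M$ \cite{Lon,CHJP}.
The bimodule $n\ol m$ is the object of $\cD$ underlying the module $n$.

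The principal graph of $N\subset M$ is the component of $1$ in the graph with $\langle Xm,n\rangle=\langle X,n\ol m\rangle$ edges between simple objects $X\in\cD$ and $n\in\cN$.
The odd vertices of the dual graph are the duals $\ol n$ of these odd vertices, and $\ol n$ is joined to a simple $M$-$M$ bimodule $Y$ by $\langle Y\ol m,\ol n\rangle=\langle Y,\ol nm\rangle$ edges.
Passing to the basic construction $M\subset M_1$ interchanges the two graphs.

\subsection{Equivariantization}\label{sec:equi}

Let $\theta$ be a strict unitary tensor automorphism of a unitary fusion category $\cH$, with $\theta^2=\mathrm{id}$.
The \underline{equivariantization} $\cH^\theta$ has as objects the pairs $(X,u)$, where $u\colon X\to\theta X$ is unitary and $\theta(u)u=1$.
Morphisms $f\colon(X,u)\to(X',u')$ satisfy $u'f=\theta(f)u$, and the tensor product is $(X,u)(X',u')=(XX',u\otimes u')$.
This is again a unitary fusion category.
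If a unitary $\cH$-module category $\cM$ has a compatible involution $\theta$, the same formulas define a unitary $\cH^\theta$-module category $\cM^\theta$.

In both cases the simple objects are as follows (see \cite[Section 4.15]{EGNO}).
Each pair of non-isomorphic simple objects $\{X,\theta X\}$ gives one, with underlying object $X\oplus\theta X$.
Each simple $X\cong\theta X$ gives two, of the form $(X,\pm u)$.

\subsection{Dual data one past the branch}

We need a special case of a lemma of Morrison-Snyder \cite[Lemma 3.6]{MS}, and we recall their argument.

\begin{lem}\label{lem:duals}
Suppose both principal graphs of a subfactor are chains up to depth $3$ and have three vertices at depth $4$, attached by simple edges.
If these three vertices are self-dual on one graph, then they are self-dual on the other.
\end{lem}
\begin{proof}
Let $\cP_\bullet$ be the planar algebra and $\cF$ the one-click rotation.
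The quotient $\cP_{4,\pm}/\TL_{4,\pm}$ by Temperley-Lieb is spanned by the three minimal projections at depth 4, with the single relation that their sum is zero.
The rotation $\cF^4$ permutes these projections by duality.
So it acts trivially on the quotient exactly when all three are self-dual.
Now $\cF$ is an isomorphism between the two quotients which commutes with $\cF^4$.
\end{proof}

\section{Generators and relations}\label{sec:generators}

\begin{nota}
Set $t=\tau^{-1}$ and $s=\sqrt t$. All our arithmetic follows from $s^2=t$ and $t+t^2=1$.
\end{nota}

\subsection{Working with paths}

Consider the following graph with vertex set $\Z/4$ and edges colored $a$ (solid) and $b$ (dashed).
$$
\begin{tikzpicture}[scale=.9]
\draw[thick] (0,1)--(1.3,0) (0,-1)--(-1.3,0);
\draw[thick,dashed] (0,1)--(-1.3,0) (0,-1)--(1.3,0);
\draw[thick] (1.3,0) .. controls (2,1.3) and (2.8,.3) .. (1.3,0);
\draw[thick,dashed] (1.3,0) .. controls (2,-1.3) and (2.8,-.3) .. (1.3,0);
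\draw[thick,dashed] (-1.3,0) .. controls (-2,1.3) and (-2.8,.3) .. (-1.3,0);
\draw[thick] (-1.3,0) .. controls (-2,-1.3) and (-2.8,-.3) .. (-1.3,0);
\fill (0,1) circle (2.2pt) node[above] {$0$};
\fill (0,-1) circle (2.2pt) node[below] {$2$};
\fill (1.3,0) circle (2.2pt) node[left=6pt] {$1$};
\fill (-1.3,0) circle (2.2pt) node[right=6pt] {$3$};
\end{tikzpicture}
$$
The $a$-edges are $01,23,11,33$, and the $b$-edges are $03,21,11,33$.
For a word $w=c_1\cdots c_k$ in $a,b$, a \underline{$w$-path} is a sequence of vertices $[v_0v_1\cdots v_k]$ in which $v_{j-1}$ and $v_j$ are joined by an edge of color $c_j$.
Let $H_w$ be the Hilbert space with the $w$-paths as an orthonormal basis.

\begin{defn}
The \underline{path category} $\cG$ has the words in $a,b$ as objects.
Its morphisms $w\to w'$ are the linear maps $H_w\to H_{w'}$ which preserve the first and last vertex of each path.
The tensor product is concatenation: $(f\otimes f')(\gamma\gamma')=f(\gamma)f'(\gamma')$, where $\gamma$ ends at the vertex at which $\gamma'$ starts.
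\end{defn}

This is a strict $C^*$-tensor category.
Its unit, the empty word $\emptyset$, is not simple, since it has endomorphism algebra $\C^4$.
We use two symmetries.
\begin{itemize}
\item
The reflection $v\mapsto-v$ interchanges the colors.
Write $\nu$ for the induced unitary on paths.
Then $a\leftrightarrow b$ and $\theta(f)=\nu f\nu$ define a strict unitary tensor automorphism $\theta$ of $\cG$ with $\theta^2=\mathrm{id}$.
\item
The rotation $v\mapsto v+2$ preserves the colors.
Write $J$ for the induced \emph{antilinear} map on each $H_w$.
It only serves to halve a calculation.
\end{itemize}

\subsection{Two Fibonacci objects}

Fix a color $c$.
The $c$-edges form two components, each consisting of an even vertex $x$ joined to an odd vertex $y$ with a loop.
Define $S=S_c\colon\emptyset\to cc$ and $T=T_c\colon c\to cc$ on each component by the usual Fibonacci formulas
\begin{gather*}
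S[x]=[xyx],\qquad S[y]=t[yxy]+s[yyy],\\
T[xy]=[xyy],\qquad T[yx]=[yyx],\qquad T[yy]=s[yxy]-t[yyy].
\end{gather*}
Clearly $\theta(S_a)=S_b$ and $\theta(T_a)=T_b$.

\begin{lem}\label{lem:fib}
The maps $S$ and $T$ are isometries with $S^*T=0$ and $SS^*+TT^*=1_{cc}$, and
\begin{align}
1_c\otimes S&=t\,(S\otimes1_c)+s\,(T\otimes1_c)T,\label{eq:F1}\\
(1_c\otimes T)T&=s\,(S\otimes1_c)-t\,(T\otimes1_c)T,\label{eq:F2}\\
(1_c\otimes T)S&=(T\otimes1_c)S.\label{eq:F3}
\end{align}
\end{lem}
\begin{proof}
Since $s^2+t^2=1$, the five vectors in the definition are an orthonormal basis for the span of the $cc$-paths in the component.
This gives the first assertion.
Equations \eqref{eq:F1} and \eqref{eq:F2} are read off from the following values.
$$
\begin{array}{c|c|c|c}
&[xy]&[yx]&[yy]\\\hline
S\otimes1&[xyxy]&t[yxyx]+s[yyyx]&t[yxyy]+s[yyyy]\\
(T\otimes1)T&[xyyy]&s[yxyx]-t[yyyx]&s[yyxy]-st[yxyy]+t^2[yyyy]\\
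1\otimes S&t[xyxy]+s[xyyy]&[yxyx]&t[yyxy]+s[yyyy]\\
(1\otimes T)T&s[xyxy]-t[xyyy]&[yyyx]&s[yxyy]-st[yyxy]+t^2[yyyy]
\end{array}
$$
Both sides of \eqref{eq:F3} send $[x]$ to $[xyyx]$ and $[y]$ to $t[yxyy]+t[yyxy]-st[yyyy]$.
\end{proof}

\subsection{The braid relation}

\begin{defn}\label{defn:U}
Define $U\colon aba\to bab$ on the sixteen $aba$-paths by
\begin{align*}
U[0110]&=-[0330] & U[2332]&=-[2112]\\
U[0111]&=i[0321] & U[2333]&=-i[2103]\\
U[0123]&=-i[0333] & U[2301]&=i[2111]\\
U[1032]&=-i[1112] & U[3210]&=i[3330]\\
U[1110]&=-i[1230] & U[3332]&=i[3012]\\
U[1111]&=[1111] & U[3333]&=[3333]\\
U[1033]&=-t[1103]+is[1233] & U[3211]&=-t[3321]-is[3011]\\
U[1123]&=is[1103]-t[1233] & U[3301]&=-is[3321]-t[3011].
\end{align*}
The right column is obtained from the left by applying $J$, so $U$ commutes with $J$.
\end{defn}

\begin{lem}\label{lem:unitary}
The map $U$ is unitary, and $\theta(U)=U^*$.
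\end{lem}
\begin{proof}
We must show that $\nu U$ is a self-adjoint unitary on $H_{aba}$.
It multiplies $[0110]$ and $[2332]$ by $-1$, and it swaps $[1111]$ with $[3333]$.
It acts by $\left(\begin{smallmatrix}0&-i\\i&0\end{smallmatrix}\right)$ on each of the pairs
$$
([0111],[0123]),\quad([2301],[2333]),\quad([3332],[1032]),\quad([3210],[1110]).
$$
On $([1033],[1123],[3211],[3301])$ it acts by $\left(\begin{smallmatrix}0&C^*\\C&0\end{smallmatrix}\right)$, where $C=\left(\begin{smallmatrix}is&-t\\-t&is\end{smallmatrix}\right)$ is unitary.
\end{proof}

The next proposition says that $U$ carries the Fibonacci structure of $a$ across the strands $ba$ to that of $b$.
The second relation has the shape of two-color associativity in Soergel calculus \cite{EK}.

\begin{prop}\label{prop:slide}
We have
\begin{align}
(U\otimes1_b)(1_a\otimes U)(S_a\otimes1_{ba})&=1_{ba}\otimes S_b,\label{eq:US}\\
(U\otimes1_b)(1_a\otimes U)(T_a\otimes1_{ba})&=(1_{ba}\otimes T_b)U.\label{eq:UT}
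\end{align}
\end{prop}
\begin{proof}
All these maps commute with $J$, so it suffices to compare the two sides on paths starting at $0$ or $1$.
There are five such $ba$-paths and eight such $aba$-paths.
They are all treated in Appendix \ref{sec:check}.
\end{proof}

Since $S_aS_a^*+T_aT_a^*=1$, we obtain the \underline{jellyfish relation}
\begin{equation}\label{eq:jelly}
1_a\otimes U=(U^*\otimes1_b)\Big((1_{ba}\otimes S_b)(S_a^*\otimes1_{ba})+(1_{ba}\otimes T_b)\,U\,(T_a^*\otimes1_{ba})\Big).
\end{equation}
On the right hand side, no copy of $U$ or $U^*$ has a strand to its left.

\section{Evaluating trains}\label{sec:trains}

We now show that the tensor $*$-category generated by $S_c$, $T_c$ and $U$ has a simple unit.
We first allow strands to be added only on the right, where the morphism spaces are easy to find.
We then show that adding strands on the left gives nothing new.

\begin{defn}
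The \underline{cars} are $U$ and the morphisms $1_u\otimes S_c$ and $1_u\otimes T_c$ for which $uc$ is an alternating word of length at most $3$.
The category of \underline{trains} is the smallest family of subspaces $\cT(w,w')\subset\Hom_\cG(w,w')$ which contains the identities and the cars, and is closed under composition, adjoints, and $f\mapsto f\otimes1_c$ for $c=a,b$.
\end{defn}

By Lemma \ref{lem:unitary}, $\theta(\cT)=\cT$.
Let $W=\{\emptyset,a,b,ab,ba,aba\}$.

\begin{prop}\label{prop:simple}
In $\cT$, every word is an orthogonal direct sum of words in $W$.
For $r,r'\in W$, the space $\cT(r,r')$ is $\C1_r$ if $r=r'$, and is zero otherwise.
\end{prop}
\begin{proof}
By a \emph{decomposition} of $w$ we mean a finite set of isometries $\xi\colon r_\xi\to w$ in $\cT$, with $r_\xi\in W$, whose ranges are orthogonal and satisfy $\sum\xi\xi^*=1_w$.
For $r\in W$ and a color $c$, Lemmas \ref{lem:fib} and \ref{lem:unitary} give the following decomposition of $rc$:
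$$
E(r,c)=
\begin{cases}
\{1_{rc}\}&\text{if }rc\in W,\\
\{U\}&\text{if }rc=bab,\\
\{1_u\otimes S_c,\ 1_u\otimes T_c\}&\text{if }r=uc,\\
\{(U^*\otimes1_b)(1_{ba}\otimes S_b),\ (U^*\otimes1_b)(1_{ba}\otimes T_b)U\}&\text{if }rc=abab.
\end{cases}
$$
Hence every word $w$ has a decomposition $\Xi(w)$, defined recursively by
$$
\Xi(\emptyset)=\{1_\emptyset\},\qquad
\Xi(wc)=\{(\xi\otimes1_c)e\mid \xi\in\Xi(w),\ e\in E(r_\xi,c)\}.
$$
Note that $\Xi(r)=\{1_r\}$ for $r\in W$.

Let $\cT'(w,w')$ be the span of the $\eta\xi^*$ with $\xi\in\Xi(w)$, $\eta\in\Xi(w')$ and $r_\xi=r_\eta$.
These spaces contain the identities and are closed under adjoints.
They are closed under composition because the ranges in each $\Xi(w)$ are orthogonal.
They are closed under adding a strand on the right because
$$
\eta\xi^*\otimes1_c=\sum_{e\in E(r_\xi,c)}\big((\eta\otimes1_c)e\big)\big((\xi\otimes1_c)e\big)^*.
$$
Finally, $\cT'$ contains each $\eta\in\Xi(w)$, as we see by taking $\xi=1_{r_\eta}$.
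It therefore contains all the cars, since
$$
\Xi(bab)=\{U\},\qquad
\Xi(babb)=\{1_{ba}\otimes S_b,\ (1_{ba}\otimes T_b)U\},
$$
and $\Xi(ucc)=\{1_u\otimes S_c,\ 1_u\otimes T_c\}$ when $uc\in W$.
Thus $\cT=\cT'$, and the second assertion follows from $\Xi(r)=\{1_r\}$.
\end{proof}

\begin{prop}\label{prop:tensor}
The category $\cT$ is closed under tensor products.
\end{prop}
\begin{proof}
It suffices to show that $\cT$ is closed under adding a strand on the left.
This operation is linear and commutes with composition, adjoints, and adding strands on the right.
So we need only apply it to the cars.

We claim that $1_w\otimes Z\in\cT$ for every word $w$ and $Z\in\{S_c,T_c\}$.
Since
$$
1_w\otimes Z=\sum_{\xi\in\Xi(w)}(\xi\otimes1)(1_{r_\xi}\otimes Z)(\xi^*\otimes1),
$$
we may assume $w\in W$.
If $w=aba$ and $c=b$, we conjugate by $U$ in the same way to replace $w$ by $bab$.
Now there are two cases.
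If $wc$ is alternating, then it has length at most 3, and $1_w\otimes Z$ is a car.
Otherwise $w=uc$ for some $u$.
By Lemma \ref{lem:fib}, both $1_c\otimes S$ and
$$
1_c\otimes T=(1_c\otimes T)SS^*+(1_c\otimes T)TT^*
$$
are linear combinations of composites of $S$, $T$, $S^*$, $T^*$, $S\otimes1_c$ and $T\otimes1_c$.
Tensoring on the left with $1_u$ sends each of these six maps into $\cT$, because $uc$ is alternating of length at most 3.
This proves the claim.

The remaining car is $U$.
We have $1_a\otimes U\in\cT$ by \eqref{eq:jelly}, and so $1_b\otimes U=\theta(1_a\otimes U)^*\in\cT$.
\end{proof}

\begin{thm}\label{thm:H}
The category $\cH$ obtained from $\cT$ by adjoining finite direct sums is a unitary fusion category with an involution $\theta$.
Its simple objects are the six words in $W$, and $\dim a=\dim b=\tau$.
\end{thm}
\begin{proof}
By Propositions \ref{prop:simple} and \ref{prop:tensor}, $\cH$ is a semisimple $C^*$-tensor category with these simple objects, one of which is the unit.
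Equation \eqref{eq:F1} gives $(S^*\otimes1_c)(1_c\otimes S)=t1_c$.
This equation and its adjoint say that $\sqrt\tau\,S$ makes $c$ self-dual of dimension $\tau$.
Hence every word has a dual.
\end{proof}

\section{Finding the principal graphs}\label{sec:graphs}

\subsection{The module category}

Let $\cM$ be the category of finite dimensional Hilbert spaces $K=\bigoplus_{v\in\Z/4}K_v$ graded by the vertices, with simple objects $\C_v$.
It is a unitary left $\cH$-module category.
The space $(wK)_v$ is the direct sum of one copy of $K_{v'}$ for each $w$-path from $v$ to a vertex $v'$, and morphisms of $\cH$ act on the paths.
In particular, $\langle w\C_{v'},\C_v\rangle$ is the number of $w$-paths from $v$ to $v'$.

Set $(\theta K)_v=K_{-v}$.
The map $\nu$ identifies $\theta(w)\theta(K)$ with $\theta(wK)$, compatibly with morphisms and with concatenation.
So Section \ref{sec:equi} gives a unitary fusion category $\cD=\cH^\theta$ and a module category $\cN=\cM^\theta$.
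\begin{itemize}
\item
The simple objects of $\cD$ are $1$, $\chi=(\emptyset,-1)$, $\rho=(aba,-U)$, $\chi\rho=(aba,U)$, and two objects $A$ and $B$ with underlying objects $a\oplus b$ and $ab\oplus ba$.
Here we used Lemma \ref{lem:unitary}.
\item
The simple objects of $\cN$ are the four objects $m_v^\pm=(\C_v,\pm1)$ for $v=0,2$, which we call \underline{small}, and one object $z$ with underlying space $\C_1\oplus\C_3$.
\end{itemize}
Put $m=m_0^+$.
Tensoring with $\chi$ swaps $m_v^+$ with $m_v^-$, and fixes $z$, $A$ and $B$ up to isomorphism.

\begin{lem}\label{lem:fusion}
For every small $n$ we have $\rho n\cong n\oplus z$. Moreover,
$$
\langle\rho z,z\rangle=3,\qquad Am\cong z,\qquad Bm\cong m_2^+\oplus m_2^-\oplus z .
$$
\end{lem}
\begin{proof}
The $aba$-paths ending at $0$ are $[0110]$, $[1110]$, $[3210]$, and those ending at $2$ are $[2332]$, $[3332]$, $[1032]$.
So $\rho m_v^\pm$ has underlying space $\C_v\oplus\C_1\oplus\C_3$.
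The summand $\C_v$ is spanned by $[0110]$ or $[2332]$, and both of these are fixed by $-\nu U$.
The equivariant structure on this summand is therefore $\pm1$, and $\rho m_v^\pm\cong m_v^\pm\oplus z$.

The multiplicity of $z$ in an object of $\cN$ is that of $\C_1$ in its underlying space.
Thus $\langle\rho z,z\rangle$ counts the $aba$-paths from $1$ to an odd vertex, which are $[1111]$, $[1033]$ and $[1123]$.

Finally, $a\C_0=\C_1$, $b\C_0=\C_3$, $ab\,\C_0=\C_2\oplus\C_3$ and $ba\,\C_0=\C_1\oplus\C_2$.
So $Am\cong z$, and $Bm$ is the sum of $z$ and two objects lying over $\C_2$.
These have opposite signs, because $\chi B\cong B$.
\end{proof}

Every simple object of $\cN$ thus occurs in some $Xm$, so $\cN$ is indecomposable.
Let $N\subset M$ be the subfactor given by Theorem \ref{thm:realize} for $(\cD,\cN,m)$.

\subsection{The graph $\Gamma'$}

\begin{thm}\label{thm:first}
The subfactor $N\subset M$ has index $3+\sqrt5$ and principal graph $\Gamma'$, and all even vertices of this graph are self-dual.
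\end{thm}
\begin{proof}
By Lemma \ref{lem:fusion}, the objects $1,\rho,\chi\rho,\chi,A,B$ send $m$ to
$$
m,\qquad m\oplus z,\qquad m_0^-\oplus z,\qquad m_0^-,\qquad z,\qquad m_2^+\oplus m_2^-\oplus z
$$
respectively. This is the graph $\Gamma'$.
Reading off the neighbors of $m$ and $m_2^\pm$, we get
\begin{equation}\label{eq:neighbors}
m\ol m\cong1\oplus\rho\qquad\text{and}\qquad m_2^\pm\,\ol m\cong B.
\end{equation}
The index is therefore $1+\tau^3=3+\sqrt5$.
Duality preserves depth and dimension.
The vertices $A,B,\chi\rho$ at depth 4 have the distinct dimensions $2\tau,2\tau^2,\tau^3$, and every other even vertex is alone at its depth.
So all of them are self-dual.
\end{proof}

\subsection{The graph $\Gamma$}

\begin{thm}\label{thm:second}
The dual principal graph of $N\subset M$ is $\Gamma$, with the dual data stated in the introduction, and its endpoints form the group $\Z/4$.
\end{thm}
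\begin{proof}
By Frobenius reciprocity and \eqref{eq:neighbors},
$$
\langle\ol nm,\ol{n'}m\rangle=\langle m\ol mn,n'\rangle=\langle n\oplus\rho n,n'\rangle\qquad\text{for all }n,n'\in\cN.
$$
We evaluate this with Lemma \ref{lem:fusion}.
For small $n$ and $n'$ it equals $2\delta_{n,n'}$.
So the four objects $\ol nm$ each have two simple summands, and these eight summands are distinct.
Since $\langle\ol nm,\ol zm\rangle=1$, exactly one summand $h_n$ of $\ol nm$ occurs in $\ol zm$, and it occurs once.
Call the other summand $g_n$.
Since $\langle\ol zm,\ol zm\rangle=4$, the four $h_n$ exhaust $\ol zm$.
Hence the dual graph consists of the center $\ol z$ and four arms $h_n,\ol n,g_n$, as in $\Gamma$.

The relation $\rho n\cong n\oplus z$ shows that all small objects have the same dimension.
As $g_n$ is univalent, $g_n\ol m\cong\ol n$.
So $\dim g_n=1$ and $\dim h_n=2+\sqrt5$.
The $g_n$ are thus exactly the invertible even vertices, and they form a group of order 4 with identity $g_m$.
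Writing $\sigma=h_m$, we have $\ol mm\cong1\oplus\sigma$.
Then $\ol nm\cong g_n\oplus g_n\sigma$, so $h_n\cong g_n\sigma$.

The bimodule $\sigma$ is self-dual.
So are the other three $h_n$, by Lemma \ref{lem:duals} and Theorem \ref{thm:first}.
This means that $g_n\sigma\cong\sigma g_n^{-1}$.
Now let $g=g_n$, where $n$ is $m_2^+$ or $m_2^-$.
By \eqref{eq:neighbors}, $mg\ol m\cong m\ol n\cong\ol B$ is simple. Therefore
$$
1=\langle mg\ol m,mg\ol m\rangle=\langle\ol mmg,g\ol mm\rangle=\langle g\oplus\sigma g,\ g\oplus g\sigma\rangle=1+\langle\sigma g,\sigma g^{-1}\rangle .
$$
Hence $g\not\cong g^{-1}$, and the group is $\Z/4$.
Its two generators end the arms through $\ol{m_2^\pm}$, and they are dual to each other.
The arm through $\ol{m_0^-}$ ends at $g^2$, which is self-dual.
\end{proof}

By Theorems \ref{thm:first} and \ref{thm:second}, the basic construction $M\subset M_1$ has principal graphs $(\Gamma,\Gamma')$.
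This proves the theorem of the introduction.

\appendix
\section{Checking the relations on paths}\label{sec:check}

Each entry below starts with a path and applies three maps in turn.
The first is $S_a\otimes1$ or $T_a\otimes1$, which acts on the first vertex or the first edge.
The second is $1\otimes U$, which acts on the last four vertices.
The third is $U\otimes1$, which acts on the first four vertices.
Only the left column of Definition \ref{defn:U} is needed.

\subsection{Equation \eqref{eq:US}}
\begin{align*}
[032]&\mapsto[01032]\mapsto-i[01112]\mapsto[03212]\\[3pt]
[033]&\mapsto[01033]\mapsto-t[01103]+is[01233]\mapsto t[03303]+s[03333]\\[3pt]
[110]&\mapsto t[10110]+s[11110]\mapsto-t[10330]-is[11230]\\*
&\mapsto(t^2+s^2)[11030]+(ist-ist)[12330]=[11030]\\[3pt]
[111]&\mapsto t[10111]+s[11111]\mapsto it[10321]+s[11111]\mapsto t[11121]+s[11111]\\[3pt]
[123]&\mapsto t[10123]+s[11123]\mapsto-it[10333]+it[11103]-st[11233]\\*
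&\mapsto i(t^2-s^2t)[11033]+t[12303]+s(t+t^2)[12333]=t[12303]+s[12333]
\end{align*}
In each case the result is $S_b$ applied to the last vertex of the original path, since
$$
S_b[0]=[030],\quad S_b[1]=t[121]+s[111],\quad S_b[2]=[212],\quad S_b[3]=t[303]+s[333].
$$

\subsection{Equation \eqref{eq:UT}}
\begin{align*}
[0110]&\mapsto[01110]\mapsto-i[01230]\mapsto-[03330]\\[3pt]
[0111]&\mapsto[01111]\mapsto[01111]\mapsto i[03211]\\[3pt]
[0123]&\mapsto[01123]\mapsto is[01103]-t[01233]\mapsto-is[03303]+it[03333]\\[3pt]
[1032]&\mapsto[11032]\mapsto-i[11112]\mapsto-i[11112]\\[3pt]
[1110]&\mapsto s[10110]-t[11110]\mapsto-s[10330]+it[11230]\\*
&\mapsto(st-st)[11030]-i(s^2+t^2)[12330]=-i[12330]\\[3pt]
[1111]&\mapsto s[10111]-t[11111]\mapsto is[10321]-t[11111]\mapsto s[11121]-t[11111]\\[3pt]
[1033]&\mapsto[11033]\mapsto-t[11103]+is[11233]\mapsto-t[11033]+it[12303]-ist[12333]\\[3pt]
[1123]&\mapsto s[10123]-t[11123]\mapsto-is[10333]-ist[11103]+t^2[11233]\\*
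&\mapsto is(t+t^2)[11033]-st[12303]+(s^2-t^3)[12333]\\*
&=is[11033]-st[12303]+t^2[12333]
\end{align*}
In each case the result is obtained from the corresponding value of $U$ in Definition \ref{defn:U} by applying $T_b$ to the last edge.
Indeed, $T_b[11]=s[121]-t[111]$ and $T_b[33]=s[303]-t[333]$, and on every other edge $T_b$ repeats the odd vertex.

\end{document}
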